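\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dn}{\partial_{\nu_a}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of uniqueness from a posteriori data]
{A short proof of uniqueness for fractional inverse source problems with a posteriori boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janno and Kian showed that the source of a time-fractional diffusion equation can be identified from the boundary flux recorded after the source has been switched off. We derive their three uniqueness theorems from one elementary argument. The recorded flux is the Laplace transform of an explicit function, which near the origin is a convergent series in the powers $r^{m+n\alpha}$. The lowest term of this series cannot cancel if the source has separated variables or if the order $\alpha$ is irrational. The proof needs no additional hypotheses and removes some of the original ones.
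\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement}
Throughout, $\Omega$ is a bounded connected open set of class $C^2$ in $\R^d$, $d\ge2$, with outward unit normal $\nu$. We write $\R_+=(0,\infty)$, $\N=\{1,2,\dots\}$ and
\[
\mathcal Av=-\operatorname{div}(a\nabla v)+qv,\qquad \dn v=a\nabla v\cdot\nu .
\]
Here $a\in C^1(\overline\Omega;\R^{d\times d})$ is symmetric and uniformly positive definite, and $0\le q\in L^\infty(\Omega)$. We also fix a weight $\rho\in L^\infty(\Omega)$ with a positive lower bound, and an order $\alpha\in(0,1)$. Given $F\in L^1(\R_+;L^2(\Omega))$, let $u$ be the weak solution (Definition \ref{def}) of
\begin{equation}\label{eq}
\begin{cases}
\rho\,\partial_t^\alpha u+\mathcal Au=F&\text{in }\Omega\times\R_+,\\
u=0&\text{on }\partial\Omega\times\R_+,\\
u=0&\text{in }\Omega\times\{0\},
\end{cases}
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative.

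Fix $T>0$, numbers $\delta,\epsilon\in(0,T)$ and a nonempty open set $\Gamma\subset\partial\Omega$. The source is assumed to be inactive just before time $T$:
\begin{equation}\label{off}
F=0\quad\text{in }\Omega\times(T-\delta,T).
\end{equation}
We say that it has separated variables if
\begin{equation}\label{sep}
F(x,t)=\sigma(t)f(x)\ \text{ in }\Omega\times(0,T),\qquad \sigma\in L^1(0,T),\ f\in L^2(\Omega).
\end{equation}
The flux $\dn u$ is observed only for $T-\epsilon<t<T$. The following problems were posed in \cite{JK}.

\smallskip\noindent
(IP1) Recover $f$ from the flux on $\Gamma$, given $\sigma\not\equiv0$.\\
(IP2) Recover $F|_{\Omega\times(0,T)}$ from the flux on $\Gamma$, with neither factor given.\\
(IP3) Recover $\sigma$ from the flux at one boundary point, given $f\not\equiv0$.

\subsection{Motivations}
Equation \eqref{eq} is a standard model of subdiffusion \cite{MK}, and condition \eqref{off} describes a release of material that is over before anyone measures it. The release can still be identified because the fractional derivative has memory. Our aim is to find the simplest form of this mechanism, one that handles the three problems together.

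\subsection{Known results}
An early uniqueness result based on memory is due to Kinash and Janno \cite{KJ}. Problems (IP1)--(IP3) were solved by Janno and Kian \cite{JK}. They continue the data analytically in time, take the Laplace transform, continue it to a slit plane and compute its jump across the cut. For (IP1) they then continue the jump meromorphically and take residues. For (IP2) they compute a second jump, obtain a vanishing determinant, and show that a quotient of two entire functions is invariant under an irrational rotation. Cheng, Jin, Kian and Li \cite{CJKL} follow this scheme for sparse data on a disc.

Independently, Yamamoto \cite{Y} solved (IP1) for more regular sources, assuming only that the data decay faster than every power of $t$. His proof uses large-time asymptotic expansions of Mittag-Leffler functions, with remainder estimates. Loreti, Sforza and Yamamoto \cite{LSY} used such expansions to determine both factors and the initial state from interior data, for orders outside a countable set.

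Recently, Janno \cite{J} treated sources without separated variables, together with an unknown initial state, for irrational $\alpha$. He works with the Laplacian, under additional regularity and summability conditions. His proof continues the jump to infinitely many branches and uses the density of the points $e^{2\pi in/\alpha}$ in the unit circle.

\subsection{Main results}
The three statements below contain Theorems 1.1--1.3 of \cite{JK}. The first answers (IP1).

\begin{theorem}\label{t1}
Let $F$ satisfy \eqref{off} and \eqref{sep} with $\sigma\not\equiv0$. If $\dn u=0$ on $\Gamma\times(T-\epsilon,T)$, then $f\equiv0$.
\end{theorem}

The second answers (IP2). In \cite{JK}, both sources are also required to satisfy \eqref{sep}.

\begin{theorem}\label{t2}
Let $\alpha$ be irrational. Let $F_1,F_2\in L^1(\R_+;L^2(\Omega))$ satisfy \eqref{off}, and let $u_1,u_2$ be the corresponding solutions. If $\dn u_1=\dn u_2$ on $\Gamma\times(T-\epsilon,T)$, then $F_1=F_2$ in $\Omega\times(0,T)$.
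\end{theorem}

For (IP3), let $A=\rho^{-1}\mathcal A$ with domain $D(A)=H^2(\Omega)\cap H_0^1(\Omega)$. This is a positive self-adjoint operator in $L^2(\Omega;\rho\,dx)$ with compact inverse. Put
\[
\mathcal N=\{n\in\N:\ n\alpha\notin\N\}.
\]
This set is infinite, since it contains at least one of any two consecutive positive integers. For $\rho^{-1}f\in D(A^s)$ with $s>\frac{d-2}4$, define
\[
\mathcal G(f)=\{x\in\partial\Omega:\ \dn A^{-n-1}\rho^{-1}f(x)\ne0\text{ for some }n\in\mathcal N\}.
\]
The point values exist by the embedding \eqref{emb} below.

\begin{theorem}\label{t3}
Let $F$ satisfy \eqref{off} and \eqref{sep}, where $f\not\equiv0$ and $\rho^{-1}f\in D(A^s)$ for some $s>\frac{d-2}4$. Then:
\begin{enumerate}
\item[(i)] $u\in L^1(0,T;C^1(\overline\Omega))$;
\item[(ii)] $\mathcal G(f)$ is dense in $\partial\Omega$;
\item[(iii)] if $x_0\in\mathcal G(f)$ and $\dn u(x_0,\cdot)=0$ on $(T-\epsilon,T)$, then $\sigma\equiv0$;
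\item[(iv)] if $f=\rho A^{k}g$ for an integer $k\ge0$ and a function $g\in D(A^{k+s})$ of constant sign, then $\mathcal G(f)=\partial\Omega$.
\end{enumerate}
\end{theorem}

The higher smoothness of $\partial\Omega$, $a$ and $\rho$ that \cite{JK} assumes for this theorem is not needed.

The proofs rest on two observations. First, there is no need to transform the data: once the source is off, the solution already \emph{is} a Laplace transform, by Fubini's theorem. Second, the function being transformed has a convergent expansion at the origin, and it is enough to look at its lowest term. This replaces the continuation of eigenfunction series, the residues, the second jump and the determinant of \cite{JK,CJKL}. It also avoids the branches of \cite{J} and the remainder estimates of \cite{Y}. No separate theorem on analyticity in time is required. Complex analysis enters only through Cauchy's formula for the scalar function $(\lambda+\zeta^\alpha)^{-1}$ and the uniqueness theorem for a scalar Laplace transform.

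Several ingredients come from earlier work. Formula \eqref{stieltjes} is classical; see Kato \cite{Ka} and, for its Mittag-Leffler form, \cite{GM}. The identity $\Phi=0$ in the proof of Lemma \ref{key} is the first jump relation of \cite{JK}, reached here directly. A Neumann series like \eqref{neumann} is used there to study $\mathcal G(f)$, and the argument for Theorem \ref{t3}(iv) is also from \cite{JK}. The use of the first nonzero moment of $\sigma$, and of the lowest eigenvalue in Lemma \ref{space}, is found in \cite{Y}. Our series \eqref{series} is a convergent counterpart of the asymptotic expansions in \cite{Y,LSY}.

We do not rely on any result from these papers on inverse problems. Apart from the notion of weak solution, we quote only textbook results, and we state the elliptic ones where they are used.

\section{Preliminary properties}

Let $0<\lambda_1<\lambda_2<\cdots$ be the distinct eigenvalues of $A$. We write $\norm\cdot$ for the norm of $L^2(\Omega;\rho\,dx)$ and for the corresponding operator norm, and we give $D(A^s)$ the norm $\norm{A^s\cdot}$. By $H^2$ regularity \cite[Theorem 8.12]{GT} and interpolation,
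\begin{equation}\label{interp}
D(A^\theta)\hookrightarrow H^{2\theta}(\Omega),\qquad0\le\theta\le1.
\end{equation}
In particular, $\dn:D(A^\theta)\to L^2(\partial\Omega)$ is bounded for $\theta>3/4$. Decreasing $\epsilon$ only weakens the hypotheses of the theorems, so we assume $\epsilon\le\delta$. We set
\[
G(t)=\rho^{-1}F(\cdot,t),\qquad G_m=\int_0^T\tau^mG(\tau)\,d\tau,\quad m=0,1,2,\dots
\]

\begin{defn}\label{def}
The weak solution of \eqref{eq} is the function $u$ such that, for all large $z>0$, we have $e^{-zt}u\in L^1(\R_+;L^2(\Omega))$ and
\[
\hat u(z):=\int_0^\infty e^{-zt}u(t)\,dt=(A+z^\alpha)^{-1}\hat G(z).
\]
\end{defn}

This is the usual characterization by Laplace transform, and it defines the same solution as the distributional formulation used in \cite{JK}; see \cite{Ki,KY}.

For $r>0$, put
\[
K(r)=\frac1{2\pi i}\Big[(A+r^\alpha e^{-i\alpha\pi})^{-1}-(A+r^\alpha e^{i\alpha\pi})^{-1}\Big].
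\]
This operator commutes with the powers of $A$, and $r\mapsto AK(r)$ is norm continuous. For $\lambda>0$ we have $|\lambda+r^\alpha e^{\pm i\alpha\pi}|\ge\sin(\alpha\pi)\max(\lambda,r^\alpha)$, as one sees by taking imaginary parts before and after multiplying by $e^{\mp i\alpha\pi}$. Hence
\begin{equation}\label{bound}
\norm{A^\theta K(r)}\le Cr^{-\alpha(1-\theta)},\qquad r>0,\quad0\le\theta\le1.
\end{equation}
For $r^\alpha<\lambda_1$, the geometric series gives
\begin{equation}\label{neumann}
K(r)=\sum_{n\in\mathcal N}c_n\,r^{n\alpha}A^{-n-1},\qquad c_n=\frac{(-1)^{n+1}}{\pi}\sin(n\alpha\pi)\ne0,
\end{equation}
with convergence in the norm of operators from $D(A^s)$ to $D(A^{s+1})$, for every $s\ge0$.

\begin{lemma}\label{rep}
Assume \eqref{off}, and let $G|_{(0,T)}\in L^1(0,T;D(A^s))$ for some $s\ge0$. Then $u\in L^1(0,T;D(A^{s+\theta}))$ for all $\theta\in[0,1)$. For almost every $t\in(T-\delta,T)$,
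\begin{equation}\label{laplace}
u(t)=\int_0^\infty e^{-rt}K(r)M(r)\,dr,\qquad M(r)=\int_0^Te^{r\tau}G(\tau)\,d\tau .
\end{equation}
The function $r\mapsto K(r)M(r)$ is continuous with values in $D(A^{s+1})$, where its norm is at most $Ce^{(T-\delta)r}$.
\end{lemma}

\begin{proof}
For $\lambda>0$, the function $(\lambda+\zeta^\alpha)^{-1}$ is holomorphic and bounded in $\C\setminus(-\infty,0]$. It is continuous up to each side of the cut and is $O(|\zeta|^{-\alpha})$ at infinity. Cauchy's formula on a keyhole contour therefore gives, on each eigenspace of $A$,
\begin{equation}\label{stieltjes}
(A+z^\alpha)^{-1}=\int_0^\infty\frac{K(r)}{z+r}\,dr,\qquad z>0.
\end{equation}
The integral converges in norm by \eqref{bound} with $\theta=0$, so the identity holds on the whole space.

Put $S(t)=\int_0^\infty e^{-rt}K(r)\,dr$. Then $\norm{A^\theta S(t)}\le Ct^{\alpha(1-\theta)-1}$ by \eqref{bound}, and $\hat S(z)=(A+z^\alpha)^{-1}$ by \eqref{stieltjes}. Thus
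\[
u(t)=\int_0^tS(t-\tau)G(\tau)\,d\tau ,
\]
and Young's inequality gives the stated regularity. If $T-\delta<t<T$, only $\tau<T-\delta$ contributes to this integral. By \eqref{bound} with $\theta=1$, the operators $K(r):D(A^s)\to D(A^{s+1})$ are uniformly bounded. We may therefore insert the definition of $S$ and exchange the integrals in $D(A^{s+1})$, which gives \eqref{laplace}. The last assertion follows from the same bound and the continuity of $AK$ and $M$.
\end{proof}

The next lemma is the common core of the three theorems.

\begin{lemma}\label{key}
In the setting of Lemma \ref{rep}, assume that one of the following holds:
\begin{enumerate}
\item[(a)] $G(t)=\sigma(t)h$ on $(0,T)$, with $\sigma\in L^1(0,T)$ and $h\in D(A^s)$;
\item[(b)] $\alpha$ is irrational.
\end{enumerate}
Let $\ell$ be a bounded linear functional on $D(A^{s+1})$ such that $\ell(u(t))=0$ for almost every $t\in(T-\epsilon,T)$. Then
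\[
\ell(A^{-n-1}G_m)=0\qquad\text{for all }m\ge0,\ n\in\mathcal N.
\]
\end{lemma}

\begin{proof}
Let $\Phi(r)=\ell(K(r)M(r))$. Its Laplace transform is holomorphic for $\operatorname{Re}t>T-\delta$ and vanishes on $(T-\epsilon,T)$ by \eqref{laplace}. It is therefore identically zero, and so $\Phi=0$.

Fix $r_0>0$ with $r_0^\alpha<\lambda_1$. From \eqref{neumann} and $M(r)=\sum_{m\ge0}r^mG_m/m!$ we obtain, for $0<r\le r_0$,
\begin{equation}\label{series}
0=\Phi(r)=\sum_{m\ge0}\sum_{n\in\mathcal N}b_{m,n}\,r^{m+n\alpha},\qquad b_{m,n}=\frac{c_n}{m!}\,\ell(A^{-n-1}G_m).
\end{equation}
The series converges absolutely, because $|b_{m,n}|\le C\lambda_1^{-n}T^m/m!$.

Suppose that $E=\{(m,n):b_{m,n}\ne0\}$ is nonempty. Only finitely many pairs have $m+n\alpha$ below a given bound, so $m+n\alpha$ has a minimum $\mu$ on $E$. This minimum is attained at a single pair $(m_0,n_0)$. Indeed, in case (a),
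\[
b_{m,n}=\Big(\frac1{m!}\int_0^T\tau^m\sigma(\tau)\,d\tau\Big)\cdot c_n\,\ell(A^{-n-1}h),
\]
so $E$ is a Cartesian product, and $m_0$ and $n_0$ are the least elements of its two factors. In case (b), the numbers $m+n\alpha$ are pairwise distinct.

Divide \eqref{series} by $r^\mu$ and let $r\to0$. The terms are dominated in absolute value by those at $r=r_0$, so the limit is $b_{m_0,n_0}$. Hence $b_{m_0,n_0}=0$, a contradiction.
\end{proof}

It remains to pass from the boundary to the interior.

\begin{lemma}\label{space}
Let $h\in L^2(\Omega)$, and let $\Gamma\subset\partial\Omega$ be open and nonempty. If $\dn A^{-n-1}h=0$ on $\Gamma$ for infinitely many $n\in\N$, then $h=0$.
\end{lemma}

\begin{proof}
Suppose $h\ne0$. Let $\lambda_j$ be the smallest eigenvalue for which the projection $\varphi$ of $h$ onto the eigenspace is nonzero. Then
\[
\norm{A(\lambda_j^{n+1}A^{-n-1}h-\varphi)}\le\lambda_j\,(\lambda_j/\lambda_{j+1})^{n}\norm h\longrightarrow0\qquad(n\to\infty).
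\]
Since $\dn:D(A)\to L^2(\Gamma)$ is bounded, $\dn\varphi=0$ on $\Gamma$. Thus the eigenfunction $\varphi$ has zero Cauchy data on $\Gamma$.

We now apply elliptic unique continuation \cite[Theorem 17.2.6]{H}: if $a$ is real, symmetric, Lipschitz and elliptic on a connected open set, an $H^2$ function with $|\sum a_{ik}\partial_i\partial_kv|\le C(|v|+|\nabla v|)$ that vanishes on a nonempty open subset vanishes identically. Take a small ball $B$ centred on $\Gamma$ with $B\cap\partial\Omega\subset\Gamma$. Extend $a$ to $\Omega\cup B$ with these properties, and extend $\varphi$ by zero. The extension lies in $H^2(\Omega\cup B)$, satisfies the inequality and vanishes on $B\setminus\overline\Omega$. So $\varphi=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

Apply Lemma \ref{key}(a) with $s=0$ and $\ell(v)=\int_\Gamma\psi\,\dn v\,dS$, where $\psi\in L^2(\Gamma)$ is arbitrary. We obtain
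\[
\dn A^{-n-1}G_m=0\ \text{ on }\Gamma,\qquad m\ge0,\ n\in\mathcal N.
\]
By Lemma \ref{space}, $G_m=0$ for every $m$. So each coordinate of $G$ in an orthonormal eigenbasis is a function in $L^1(0,T)$ whose moments all vanish. By the Weierstrass approximation theorem, $G=0$ on $(0,T)$. Thus $\sigma(t)f(x)=0$ almost everywhere, and $\sigma\not\equiv0$ gives $f\equiv0$.\qed

\section{Proof of Theorem \ref{t2}}

The function $u=u_1-u_2$ solves \eqref{eq} with $F=F_1-F_2$, and its flux vanishes on $\Gamma\times(T-\epsilon,T)$. The argument of Section \ref{s3}, with case (b) of Lemma \ref{key} in place of case (a), gives $G=0$ on $(0,T)$. Hence $F_1=F_2$ in $\Omega\times(0,T)$.\qed

\section{Proof of Theorem \ref{t3}}

Put $h=\rho^{-1}f$, so that $0\ne h\in D(A^s)$. We prove the four assertions in order.

\medskip
\textbf{Step 1.} We first check that
\begin{equation}\label{emb}
\beta>\tfrac{d-2}4\ \Longrightarrow\ D(A^{\beta+1})\hookrightarrow W^{2,p}(\Omega)\hookrightarrow C^1(\overline\Omega)\ \text{ for some }p\in(d,\infty).
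\end{equation}
Under our standing assumptions, $A^{-1}:L^p(\Omega)\to W^{2,p}(\Omega)$ is bounded for $2\le p<\infty$ \cite[Theorem 9.15 and Lemma 9.17]{GT}. We claim that, for all $\beta\ge0$,
\[
D(A^\beta)\hookrightarrow L^p(\Omega)\qquad\text{if }2\le p<\infty\text{ and }\tfrac1p\ge\tfrac12-\tfrac{2\beta}d .
\]
For $\beta\le1$ this follows from \eqref{interp} and the Sobolev embedding. To pass from $\beta$ to $\beta+1$, take $p$ admissible for $\beta+1$ and put $\frac1{p_0}=\min(\frac12,\frac1p+\frac2d)$. Then $p_0$ is admissible for $\beta$, so $D(A^{\beta+1})\hookrightarrow W^{2,p_0}(\Omega)\hookrightarrow L^p(\Omega)$. This proves the claim. If $\beta>\frac{d-2}4$, some $p>d$ is admissible for $\beta$, and applying $A^{-1}$ gives \eqref{emb}.

Now choose $\theta\in(0,1)$ with $s+\theta-1>\frac{d-2}4$. Lemma \ref{rep} and \eqref{emb} give (i).

\medskip
\textbf{Step 2.} If a nonempty open subset of $\partial\Omega$ missed $\mathcal G(f)$, then $\dn A^{-n-1}h$ would vanish on it for all $n\in\mathcal N$. Lemma \ref{space} would give $h=0$. This proves (ii).

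\medskip
\textbf{Step 3.} Let $x_0$ be as in (iii), and choose $n\in\mathcal N$ with $\dn A^{-n-1}h(x_0)\ne0$. The functional $\ell(v)=\dn v(x_0)$ is bounded on $D(A^{s+1})$ by \eqref{emb}. Lemma \ref{key}(a) yields
\[
\dn A^{-n-1}h(x_0)\int_0^T\tau^m\sigma(\tau)\,d\tau=0,\qquad m\ge0.
\]
All moments of $\sigma$ vanish, so $\sigma\equiv0$.

\medskip
\textbf{Step 4.} We use the maximum principle and Hopf's lemma in the following form. Let $w\in W^{2,p}(\Omega)$ with $p>d$, and suppose that $w\not\equiv0$, $w|_{\partial\Omega}=0$ and $\mathcal Aw\ge0$. Then $w>0$ in $\Omega$ and $\partial_\nu w<0$ on $\partial\Omega$. See \cite[Theorems 9.1, 9.6 and Lemma 3.4]{GT}; the barrier proof of that lemma applies to $W^{2,p}$ functions, with Theorem 9.1 as the comparison principle.

In (iv) we may assume $g\ge0$, and $g\not\equiv0$ because $f\not\equiv0$. Put $w_j=A^{-j}g$. For $j\ge1$, the function $w_j$ is nonzero, vanishes on $\partial\Omega$, lies in some $W^{2,p}(\Omega)$ with $p>d$ by \eqref{emb}, and satisfies $\mathcal Aw_j=\rho w_{j-1}$. By induction, $w_j>0$ in $\Omega$ and
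\[
\dn w_j=(a\nu\cdot\nu)\,\partial_\nu w_j<0\ \text{ on }\partial\Omega,\qquad j\ge1.
\]
Choose $n\in\mathcal N$ with $n\ge k$. Then $A^{-n-1}h=w_{n+1-k}$, so every boundary point belongs to $\mathcal G(f)$.\qed

\end{document}
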